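\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1.}\ }

\begin{document}

\title{\bf Classification with many new classes:\\ how many old ones are needed?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study high-dimensional classification with many classes and few observations per class, without assumptions on the class distributions. A similarity score is learned from $L$ randomly sampled classes and is then used to distinguish between $K$ new ones. Its accuracy should be within $\eps$ of that of the best of $e^d$ candidate scores, for instance those given by all sparse subsets of features.

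We prove that the minimax number of training classes is, up to absolute constants,
$$
\frac{d}{\eps^2}+\frac{K\ln(1/\eps)}{\ln(1/\eps+K/d)} .
$$
A procedure that only selects one of the candidates needs $dK/\eps^2$ classes, even for normal data. The gap is caused by rare classes that attract observations from many others. It is closed by vetoing every new class that would have overturned one of a few training decisions. As a result, the oracle accuracy is asymptotically attainable if and only if $d=o(L)$ and $K=o(L\ln(L/d))$. The upper bounds extend to Mahalanobis rules with an unknown covariance matrix and, for $K\le L/2$, to the contrastive loss.
\end{abstract}

\section{Introduction}\label{sec:intr}

Systems that recognize faces, speakers or images face a very large number of classes, each represented by a few high-dimensional observations. Already for two classes, such data cannot in general be classified without dimension reduction (Bickel and Levina, 2004; Fan and Fan, 2008). When every class is small, the useful features can only be found by pooling information across classes. Moreover, the features are usually learned once, and new classes are added later without refitting.

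Abramovich and Pensky (2019) gave a rigorous analysis of this ``large $L$, large $p$, small $n$'' setting. For normal classes with a common covariance matrix, they showed that the effect per class needed to detect a significant feature decreases as the number of classes grows. Their guarantee requires all significant features to be strong enough and all classes to be separated. For recent work on multi-class models with rare useful features, see Moryoussef and Kipnis (2026). Behind these results lies a more general question. For arbitrary distributions and an arbitrary family of features, how many classes must be seen before one can classify many new classes as well as an oracle who knows the best features?

A distribution-free framework for this question is due to Zheng, Achanta and Benjamini (2018); see also Slavutsky and Benjamini (2021) and, for related models of learning across tasks, Baxter (2000). Classes are drawn at random from a population, and the classifier is {\em marginal}: it scores each class separately and takes the highest score. Zheng {\em et al.} predict the accuracy of a given classifier on more classes, and leave feature selection aside.

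The choice of the score has been studied mainly in contrastive learning. Let $d$ measure the complexity of the family of scores and let $K$ be the number of competing classes. The bounds of Lei {\em et al.} (2023) and Whiteley (2026) assume that every training query comes with its own independent competitors. If competitors are reused, the empirical risk is a $U$-statistic of order $K$, and the resulting sample size is of order $dK/\eps^2$ (Cl\'emen\c{c}on, Colin and Bellet, 2016; Hieu and Ledent, 2025, 2026, in a related sampling model). Li {\em et al.} (2026, Theorem 4.5) obtain a bound that improves with the number of competitors, but it is exponential in the range of the score. These results give no guarantee for the classification accuracy when $K$ is comparable to the number $L$ of training classes.

In this paper we determine the required number of training classes, up to absolute constants, for all $K$ and $d$ and all small $\eps$. We first show that the order $dK/\eps^2$ cannot be improved by any method of selecting a score. In particular, feature selection alone is not uniformly consistent when $K$ is proportional to $L$. We then show that the product $dK$ turns into a sum once the selected score may be corrected by a simple veto. For every $K\le L/2$ the excess error is of order $\sqrt{d/L}$, as it is for two classes. Finally, a second procedure remains consistent up to $K=o(L\ln(L/d))$, and no marginal classifier can go further.

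Classes that attract many queries are known as hubs (Radovanovi\'c, Nanopoulos and Ivanovi\'c, 2010). Penalizing them with the help of stored queries is a successful heuristic in retrieval (Dinu, Lazaridou and Baroni, 2014; Bogolin {\em et al.}, 2022), and our veto is a correction of this kind. What appears to be new is that such a correction changes the minimax rate. The main tool is an exponential inequality, Lemma \ref{lem:veto}. It rests on conditioning that produces a product measure, an idea that also appears in large deviations (e.g., Kozma and Samotij, 2023). The logarithmic gain for $K>L$ is related to the one in the unseen species problem (Orlitsky, Suresh and Wu, 2016). The analytic function in our lower bound is adapted from Polyanskiy and Wu (2019) and Jana, Polyanskiy and Wu (2020).

Section \ref{sec:model} contains the procedures and the non-asymptotic bounds, and Section \ref{sec:asymp} their asymptotic consequences. Section \ref{sec:unknown} treats an unknown covariance matrix and other infinite families. Section \ref{sec:example} gives an application to the contrastive loss, and Section \ref{sec:remarks} discusses limitations. The proofs are collected in the Appendix.

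\section{Selection and classification procedures}\label{sec:model}

\subsection{Notation and preliminaries}

A class is represented by a pair $Z=(X,Y)$. The {\em template} $Y$ is what is stored about the class, for example $n\ge1$ observations. The {\em query} $X$ is one more observation from the same class. Classes are independent with a common unknown law $P$ on a standard Borel space, and $Q$ denotes the law of $Y$. Nothing is assumed about $P$.

A score is a real function $s(x,y)$, and a query is assigned to the template with the highest score. Let $K\ge2$ and $K_1=K-1$. For $z=(x,y)$ let
$$
N_s(z)=\{y':\ s(x,y')\ge s(x,y)\}
$$
be the set of templates that would cause an error on $z$. The probability of correct classification among $K$ new classes is
\begin{equation}\label{eq:acc}
A(s)=\Pr\Big(s(X_1,Y_1)>\max_{2\le k\le K}s(X_1,Y_k)\Big)=E\,\big(1-Q(N_s(Z))\big)^{K_1}.
\end{equation}

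We are given a finite family $\cS$ of scores and a number $d\ge\max(1,\ln|\cS|)$. The leading example is the family of nearest centroid rules on $p_1$ out of $p$ features,
\begin{equation}\label{eq:centroid}
s_S(x,y)=-\sum_{i\in S}(x_i-\bar y_i)^2,\qquad S\subset\{1,\ldots,p\},\quad |S|=p_1,
\end{equation}
for which one can take $d=p_1\ln(ep/p_1)$.

A procedure uses $L$ training classes $Z_1,\ldots,Z_L$, and possibly independent randomization, to produce a score $\tilde s$, which may take the value $-\infty$. Its {\em regret} is $\max_{s\in\cS}A(s)-EA(\tilde s)$, the excess of its misclassification probability over that of the oracle. The minimax regret is
$$
\cR(L,K,d)=\sup_{\cS:\ \ln|\cS|\le d}\ \inf_{\tilde s}\ \sup_P\ \Big\{\max_{s\in\cS}A(s)-EA(\tilde s)\Big\}.
$$
We write $\cR_0(L,K,d)$ for the same quantity when $\tilde s$ must belong to $\cS$. Both are non-increasing in $L$. The symbols $C,C_0,C_1,c_0,c_1,\ldots$ denote positive absolute constants.

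It matters that the classes are new. For a query from one of the training classes, $X_1,\ldots,X_L$ form an ordinary validation sample and Hoeffding's inequality applies. For new classes one must also account for templates that have never been seen.

\subsection{Selection alone}

Call a template a hub if it lies in $N_s(z)$ for many $z$. Hubs of total probability $1/K$ can change the accuracy by a constant, while the training data contain only about $L/K$ of them. This limits every method of selection.

\begin{theorem}\label{th:select}
For all $L\ge1$, $K\ge2$ and $d\ge1$,
$$
\frac1{200}\min\Big(1,\sqrt{dK/L}\Big)\le \cR_0(L,K,d)\le\min\Big(1,\sqrt{dK/L}\Big).
$$
The lower bound holds for normal classes with class-specific diagonal covariance matrices, $n=1$, and a family $\cS$ of rules \eqref{eq:centroid} with sufficiently large $p=2p_1$. It remains true if the procedure may output any set of $p_1$ features.
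\end{theorem}

\subsection{The veto procedure}\label{subsec:veto}

For a set $T$ of templates, let $s^T(x,y)=s(x,y)$ if $y\notin T$ and $s^T(x,y)=-\infty$ if $y\in T$. We say that the templates in $T$ are vetoed. A vetoed class loses its own queries but no longer disturbs the others, so
\begin{equation}\label{eq:vetoacc}
A(s^T)\ge E\,\big(1-Q(N_s(Z)\setminus T)\big)^{K_1}-Q(T).
\end{equation}

Let $K\le L/2$, $m=\lfloor L/2\rfloor\ge d$, $B=\lfloor m/K_1\rfloor$ and $j=\lceil\sqrt{dm}\,\rceil$. The procedure has three steps.
\begin{enumerate}
\item Form disjoint blocks $G_1,\ldots,G_B$ of $K_1$ templates each from $Y_{m+1},\ldots,Y_L$. For each $i\le m$, draw a block index $b_i$ uniformly at random. Call $i$ {\em correct} for $s$ if no template of $G_{b_i}$ lies in $N_s(Z_i)$. Let $\widehat A(s)$ be the proportion of correct $i\le m$.
\item Choose $\hat s\in\cS$ maximizing $\widehat A(s)$.
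\item Let $T_b(s)$ be the union of the sets $N_s(Z_i)$ over those $i\le j$ that are correct for $s$ and have $b_i=b$. Draw $b$ uniformly at random and output $\tilde s=\hat s^{\,T_b(\hat s)}$.
\end{enumerate}
Thus, a new class is vetoed if it would have overturned one of a few correct training decisions. Let $\bar A(s)=B^{-1}\sum_bA(s^{T_b(s)})$ be the accuracy of $s$ after the veto.

\begin{theorem}\label{th:veto}
For every $P$,
\begin{equation}\label{eq:gen}
E\max_{s\in\cS}\big\{\widehat A(s)-\bar A(s)\big\}\le16\sqrt{d/m},
\end{equation}
and the maximum is at most $25\sqrt{d/m}$ with probability at least $1-4e^{-d}$. The regret of $\tilde s$ is at most $16\sqrt{d/m}$.
\end{theorem}

The bound does not involve $K$. The training accuracy may badly overestimate the accuracy of the selected score, but after the veto it is essentially attained. Since \eqref{eq:gen} is uniform in $s$, this is true for a score found by any algorithm. The choice of $j$ balances two terms: the overfitting that remains is of order $d/j$, and the fraction of vetoed classes is of order $j/m$.

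\subsection{More new classes than training classes}\label{subsec:extra}

For $K>L$ no block of $K_1$ competitors can be formed. As in Zheng {\em et al.} (2018), we extrapolate from the accuracies observed with fewer classes. The veto is now applied first, which makes the extrapolation stable.

Let $K\ge L/2$ and $0<\eps\le1/2$. With a small absolute constant $c_0$, put
$$
m=\lfloor L/3\rfloor,\quad \eta=c_0\eps^3,\quad j=\lceil\eta m\rceil,\quad \Lambda=\lceil\log_2(1/\eta)\rceil .
$$
Split the data into pairs $Z_1,\ldots,Z_m$ and two further sets of templates, $Y'_1,\ldots,Y'_m$ and $Y''_1,\ldots,Y''_m$. Let $I_s$ be the set of $i\le m$ for which $N_s(Z_i)$ contains at most $\Lambda$ of the $Y'_l$. Draw $j$ indices from $\{1,\ldots,m\}$ uniformly with replacement, and let $T$ be the union of $N_s(Z_i)$ over the drawn indices that lie in $I_s$. Write $E_T$ for the expectation over these draws. Let $\sum_{k=0}^m\alpha_kv^k$ be the polynomial approximation of $v^{K_1}$ given in Lemma \ref{lem:poly}, and define
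$$
\widehat V(s)=E_T\sum_{k=0}^m\frac{\alpha_k}{m}\sum_{i\in I_s}I\big\{Y''_1,\ldots,Y''_k\notin N_s(Z_i)\setminus T\big\}.
$$
Choose $\hat s\in\cS$ maximizing $\widehat V$, draw $T$ for $\hat s$, and output $\hat s^{\,T}$.

\begin{theorem}\label{th:extra}
Let $K\ge L/2$ and $0<\eps\le1/2$. There is an absolute constant $C_1$ such that, if
\begin{equation}\label{eq:cond}
\ln(L/d)\ge C_1\,\frac KL\,\ln(1/\eps),
\end{equation}
then $E\big(\max_{s\in\cS}A(s)-E_TA(\hat s^{\,T})\big)_+\le\eps$ for every $P$. In particular, the regret is at most $\eps$.
\end{theorem}

\subsection{Lower bounds and the required number of classes}

The next theorem applies to procedures that may output any score at all.

\begin{theorem}\label{th:lower}
There are absolute constants $c_1,\eps_0>0$ such that, for all $L\ge1$, $K\ge2$ and $d\ge1$:
\begin{enumerate}
\item[(a)] $\cR(L,K,d)\ge c_1\min(1,\sqrt{d/L})$;
\item[(b)] $\cR(L,K,d)>\eps$ whenever $0<\eps\le\eps_0$ and
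$$
\frac d\eps\le L\le\frac{K\ln(1/\eps)}{64\ln(1/\eps+K/d)} .
$$
\end{enumerate}
Both bounds hold already when $X$ and $Y$ are two independent observations from a randomly chosen class distribution.
\end{theorem}

Let $L^*$ be the smallest $L$ with $\cR(L,K,d)\le\eps$, and let $L_0^*$ be the smallest $L$ with $\cR_0(L,K,d)\le\eps$. Theorems \ref{th:select}--\ref{th:lower} give our main result, in which $\asymp$ means equality up to absolute constant factors.

\begin{theorem}\label{th:main}
For all $K\ge2$, $d\ge1$ and $0<\eps\le\eps_0$,
$$
L^*\asymp\frac d{\eps^2}+\frac{K\ln(1/\eps)}{\ln(1/\eps+K/d)},\qquad\qquad L_0^*\asymp\frac{dK}{\eps^2}.
$$
\end{theorem}

\section{Asymptotic analysis}\label{sec:asymp}

Let $L\to\infty$, and allow $K$ and $d$ to depend on $L$ in an arbitrary way.

\begin{proposition}\label{prop:asymp}
$\cR(L,K,d)\to0$ if and only if $d=o(L)$ and $K=o(L\ln(L/d))$. On the other hand, $\cR_0(L,K,d)\to0$ if and only if $dK=o(L)$.
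\end{proposition}

Consider the rules \eqref{eq:centroid} with $K=O(L)$. The best set of $p_1$ features can be matched as soon as
$$
p_1\ln(ep/p_1)=o(L).
$$
Two observations per class suffice. No minimal effect of the features and no separation of the classes are required, and the noise may be correlated, heavy-tailed and different in every class. In this sense the benefit of many classes found by Abramovich and Pensky (2019) is distribution-free: the excess error vanishes as the number of classes grows, even though the task grows with it. By Theorem \ref{th:select}, this conclusion is false for feature selection alone.

There is also a sharp limit. If $d\le L^{1-\gamma}$ for some fixed $\gamma>0$, then $L$ training classes suffice for $o(L\ln L)$ new classes, and in the worst case for no more.

\section{Unknown covariance matrix}\label{sec:unknown}

When the metric has to be learned as well, $\cS$ is infinite. Let $\Pi(N)$ be the largest number of patterns that the comparisons $s(x,y')\ge s(x,y)$, $s\in\cS$, produce on $N$ triples $(x,y,y')$. If these comparisons have VC dimension $V$, then $\Pi(N)\le(N+1)^V$ by Sauer's lemma. The criteria $\widehat A$ and $\widehat V$ take finitely many values on $\cS$, and we assume that their maximizers are chosen measurably.

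\begin{theorem}\label{th:vc}
For an arbitrary family $\cS$, the regret bounds of Theorems \ref{th:veto} and \ref{th:extra} hold for any $d\ge\max\{1,\ln\Pi((L+K)^6)\}$, with an additional term $1/L$.
\end{theorem}

Take all the scores $-(x_S-\bar y_S)^t\,\Omega\,(x_S-\bar y_S)$, where $|S|=p_1$ and $\Omega$ is positive definite. For each $S$ the comparisons are linear in $\Omega$, so $\Pi(N)\le\binom p{p_1}(N+1)^{p_1^2}$. Hence, for $K\le L/2$, the regret with respect to the best Mahalanobis rule on the best $p_1$ features is at most
$$
C\sqrt{\frac{p_1\ln(ep/p_1)+p_1^2\ln L}{L}} .
$$
No condition on the eigenvalues of the covariance matrix is needed.

\section{Example: the contrastive loss}\label{sec:example}

In practice scores are often trained with the contrastive (InfoNCE) loss
$$
\ell(s)=E\ln\Big(1+\sum_{k=2}^Ke^{s(X_1,Y_k)-s(X_1,Y_1)}\Big).
$$
The same method applies with a soft veto. Each new template $y$ is retained, independently, with a probability $w(y)$ computed from the training data. Otherwise it receives a fixed low score. The function $w$ is given in the proof.

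\begin{theorem}\label{th:nce}
Let $|s|\le R$ for all $s\in\cS$, and let $K\le L/2$ and $d\le\lfloor L/2\rfloor$. Selection followed by a soft veto yields a score $\tilde s$ such that, for every $P$,
$$
E\,\ell(\tilde s)-\min_{s\in\cS}\ell(s)\le C\,(R+\ln L)\sqrt{d/L}.
$$
\end{theorem}

The bound has neither the factor $\sqrt K$ of the $U$-statistic bounds nor a factor exponential in $R$. The second point matters because $\ell(s)\ge\ln(1+K_1e^{-2R})$, so a bounded loss requires $e^{2R}$ to be at least of order $K$.

\section{Concluding remarks}\label{sec:remarks}

We have found the order of the number of classes needed to learn a marginal classifier for $K$ new classes. The complexity of the features and the number of new classes enter as a sum if hubs may be vetoed, and as a product if a score may only be selected.

The results have several limitations. They are minimax, and particular models may allow faster rates. The lower bound of Theorem \ref{th:lower} does not cover rules that are refitted after all $K$ new templates have been seen. The regret refers to the overall misclassification probability, which includes averaging over the training data, and we have not determined the optimal regret at a prescribed confidence level. Finally, the regret bounds require a search over $\cS$, which may be computationally expensive. The veto of Section \ref{subsec:veto} itself needs at most $j$ comparisons per new class.

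\section{Appendix}

We use two standard facts. First, if $Ee^{\lambda\xi_i}\le M$ for $i=1,\ldots,N$ and some $\lambda>0$, then $E\max_i\xi_i\le\lambda^{-1}\ln(NM)$. Second, if a function $f$ of $m$ independent variables changes by at most $\Delta$ when one of them is changed, then $Ee^{\lambda(f-Ef)}\le e^{\lambda^2m\Delta^2/8}$ (McDiarmid, 1989). Hence, for $N$ such functions,
\begin{equation}\label{eq:max}
E\max_i(f_i-Ef_i)\le\Delta\sqrt{m\ln N/2}.
\end{equation}
In the lower bounds we use the following observation. If $\omega$ is a uniform random sign and $e$ is a statistic, then
\begin{equation}\label{eq:tv}
|E(\omega e)|\le\sup|e|\cdot{\rm TV},
\end{equation}
where TV is the total variation distance between the laws of the data under $\omega=1$ and $\omega=-1$.

\pf{Theorem \ref{th:select}}
For the upper bound we may assume $L\ge K$. Split the classes into $\lfloor L/K\rfloor\ge L/(2K)$ groups of size $K$, classify one query within each group, and maximize the proportion of successes over $\cS$. For each $s$ this proportion has mean $A(s)$, so \eqref{eq:max} bounds the regret by $\sqrt{dK/L}$.

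For the lower bound let $r=\lfloor d\rfloor$, $\gamma=\frac12\min(1,\sqrt{rK/L})$ and $v=1/(32r^3)$. Divide $p=2rq$ features into $2r$ blocks of size $q$, labelled by $(i,\tau)\in\{1,\ldots,r\}\times\{\pm1\}$, and put $p_1=rq$. Let $\cS$ consist of the $2^r$ rules \eqref{eq:centroid} that use one full block for each $i$.

For $\omega\in\{\pm1\}^r$, a class has type $(i,\tau)$ with probability $(1+\gamma\tau\omega_i)/(8rK)$, and type $0$ with the remaining probability $1-1/(4K)$. Its center is drawn from $N(0,vI_p)$. The noise has independent normal coordinates of variance $1$, except that type $(i,\tau)$ has variance $1/2$ on block $(i,\tau)$.

Fix any $S$ of size $p_1$. Let $\phi_t$ be the fraction of $S$ lying in block $t$, and let $\phi_0=0$. Consider squared distances on $S$ divided by $p_1$. For a query of type $t$, the mean distance to its own template is $2-\phi_t$, and the mean distance to another template of type $t'$ is $2+2v-(\phi_t+\phi_{t'})/2$. Given the types, all variances are at most $18/p_1$. Therefore, with probability $1-o(1)$ as $q\to\infty$, uniformly in $S$ and $\omega$, every competitor with $\phi_{t'}\ge\phi_t+8v$ beats the true template, and no competitor with $\phi_{t'}\le\phi_t$ does.

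Put $g(u)=u+(1-u)^K$. On $[0,1/(4K)]$ we have $g'\le1-3K/4\le-K/4$. The rule that uses the blocks $(i,-\omega_i)$ has accuracy at least $g(u^*)-o(1)$, where $u^*=(1-\gamma)/(8K)$.

For an arbitrary $S$, each $\phi_t$ is at most $1/r$, so at least $r$ blocks have $\phi_t\ge1/(2r^2)$. Hence $[0,1/(2r^2)]$ contains an open interval of length $1/(4r^3)=8v$ with no $\phi_t$ in it. A query whose type lies below this interval is misclassified if some competitor has a type above it. Since $g$ is decreasing, there is a set $H$ of exactly $r$ nonzero types, determined by $S$, such that $A(s_S)\le g(u_H)+o(1)$. Here $u_H$ is the probability of $H$, and
$$
u_H-u^*=\frac{\gamma}{8K}\Big(1+\frac1r\sum_{i=1}^r\omega_ie_i\Big)\ge0,\qquad e_i=\sum_{\tau:\,(i,\tau)\in H}\tau\in\{-1,0,1\}.
$$
Now let $S$ depend on the data and let $\omega$ be uniform. Changing one $\omega_i$ gives a Kullback--Leibler divergence of at most $3\gamma^2L/(4rK)\le3/16$. By Pinsker's inequality and \eqref{eq:tv}, $|E\omega_ie_i|\le1/2$. The average regret is thus at least $\frac K4\cdot\frac{\gamma}{16K}-o(1)=\gamma/64-o(1)$. Since $r\ge d/2$, the claim follows for large $q$. \qed

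\bigskip
We state the key lemma in a form that covers both Theorems \ref{th:veto} and \ref{th:nce}. Let $Z_1,Z_2,\ldots$ be i.i.d.\ with an arbitrary law $\mu$, let $b_1,b_2,\ldots$ be uniform on $\{1,\ldots,B\}$, and let $G=(G_1,\ldots,G_B)$ be blocks of $K_1$ draws from $Q$, all independent. Let $\nu$ be the law of $(Z_1,b_1)$. For a function $\kappa(z,y)$ with values in $[0,1]$, put
$$
\varphi_G(z,b)=\prod_{y\in G_b}\kappa(z,y),\qquad F(G)=\int\varphi_G\,d\nu .
$$
Keep each $(Z_i,b_i)$ independently with probability $\varphi_G(Z_i,b_i)$, and let $W_k$ be the list of those kept among the first $k$. For any finite list $W$, let $w_b(y)$ be the product of $\kappa(z,y)$ over the members $(z,b)$ of $W$ with second coordinate $b$. Write $Qw_b=\int w_b\,dQ$ and define
$$
a(W)=\frac1B\sum_{b=1}^B\int\Big(1-\int(1-\kappa(z,y))\,w_b(y)\,Q(dy)\Big)^{K_1}\mu(dz),\qquad
\rho(W)=\frac1B\sum_{b=1}^B(1-Qw_b).
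$$

\begin{lemma}\label{lem:veto}
Let $J$ be an independent Poisson variable with mean $\theta>0$. Then
\begin{equation}\label{eq:key}
E\exp\{\theta\,(F(G)-a(W_J))\}\le1,\qquad\qquad E\exp\{BK_1\,\rho(W_j)\}\le2^j\quad\mbox{for all }j\ge1.
\end{equation}
\end{lemma}

\pf{Lemma \ref{lem:veto}}
For a fixed list $W$ put
$$
\pi(W)=E\prod_{(z,b)\in W}\varphi_G(z,b)=\prod_{b=1}^B(Qw_b)^{K_1}.
$$
If $\pi(W)>0$, let $E_W$ denote expectation over $G$ under the law with density $\prod_W\varphi_G/\pi(W)$. This density factorizes. Under $E_W$ the templates are therefore still independent, and those in block $b$ have law $w_b\,dQ/Qw_b$. Since $Qw_b\le1$,
\begin{equation}\label{eq:tilt}
E_WF(G)=\frac1B\sum_b\int\Big(1-\frac{\int(1-\kappa(z,y))\,w_b(y)\,Q(dy)}{Qw_b}\Big)^{K_1}\mu(dz)\le a(W).
\end{equation}
Given $G$, the list $W_J$ is a Poisson process with intensity $\theta\varphi_G\,d\nu$. It has density $e^{-\theta F(G)}\prod_W\varphi_G$ with respect to the measure $M=\sum_{k\ge0}\theta^k\nu^{\otimes k}/k!$. By Fubini's theorem, \eqref{eq:tilt} and Jensen's inequality,
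$$
Ee^{\theta(F(G)-a(W_J))}=\int\pi(W)\,e^{-\theta a(W)}M(dW)\le\int\pi(W)\,E_We^{-\theta F(G)}\,M(dW)=1 .
$$
The last integral is the total mass of the law of $W_J$.

For the second inequality, note that $\exp\{BK_1\rho(W)\}\le1/\pi(W)$, and that $\pi(W_j)>0$ almost surely. For $I\subset\{1,\ldots,j\}$ let $W^I=((Z_i,b_i))_{i\in I}$. Given all the $(Z_i,b_i)$, the probability that the kept indices are exactly $I$ is at most $\pi(W^I)$. So each of the $2^j$ sets $I$ contributes at most $1$ to $E[1/\pi(W_j)]$. \qed

\pf{Theorem \ref{th:veto}}
Consider first any functions $\kappa_s$, $s\in\cS$, and index the quantities above by $s$. Put $\widehat A(s)=m^{-1}\sum_{i\le m}\varphi_{G,s}(Z_i,b_i)$, and write $a_s$ and $\rho_s$ for the values of $a$ and $\rho$ at $W_j$. Take $\theta=j/8$, so that $\Pr(J>j)\le(e/8)^j\le e^{-j}$. Adding members to $W$ can only increase $a(W)$. Hence
$$
\widehat A(s)-a_s\le\big(\widehat A(s)-F_s(G)\big)+\big(F_s(G)-a_s(W_J)\big)+I\{J>j\}.
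$$
Given $G$, the first term is a centered average of $m$ independent variables with values in $[0,1]$. We have $BK_1\ge m/2$ and $d\le\sqrt{dm}\le j\le2\sqrt{dm}$. By \eqref{eq:max} and \eqref{eq:key},
\begin{equation}\label{eq:two}
\begin{split}
E\max_s\{\widehat A(s)-a_s\}&\le\sqrt{\frac d{2m}}+\frac{8d}j+e^{-j}\le10\sqrt{\frac dm},\\
E\max_s\rho_s&\le\frac{2(j+d)}m\le6\sqrt{\frac dm}.
\end{split}
\end{equation}
Markov's inequality and a union bound show in the same way that, with probability at least $1-3e^{-d}-e^{-j}\ge1-4e^{-d}$, for all $s$,
$$
\widehat A(s)-a_s+\rho_s\le\sqrt{\frac dm}+\frac{16d}j+\frac{2(j+2d)}m\le25\sqrt{\frac dm}.
$$
Now take $\mu=P$ and $\kappa_s(z,y)=I\{y\notin N_s(z)\}$. The kept indices are the correct ones, and $w_b$ is the indicator of the complement of $T_b(s)$. By \eqref{eq:vetoacc}, $\bar A(s)\ge a_s-\rho_s$, which proves the first two claims. Finally, $EA(\tilde s)=E\bar A(\hat s)$ and $E\widehat A(\hat s)\ge\max_sE\widehat A(s)=\max_sA(s)$. \qed

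\bigskip
The next lemma is a version of the approximation of monomials due to Newman and Rivlin (1976). The random walk argument is from Sachdeva and Vishnoi (2014).

\begin{lemma}\label{lem:poly}
Let $K_1\ge m$, $0<\eta<1$ and $D=\lceil8(K_1/m)\ln(2/\eta)\rceil<m$. There are $\alpha_0,\ldots,\alpha_m$ with $\sum_k|\alpha_k|\le3^D$ and $|\sum_k\alpha_kv^k-v^{K_1}|\le\eta$ for all $v\in[0,1]$.
\end{lemma}

\pf{Lemma \ref{lem:poly}}
Let $h=\lfloor m/(D+1)\rfloor\ge m/(4D)$ and write $K_1=Nh+h_0$ with $0\le h_0<h$. Let $S_N$ be a sum of $N$ independent uniform signs, and let $\mathsf T_k$ be the Chebyshev polynomials. Since $\cos^Nx=E\cos(S_Nx)$, we have $v^{K_1}=v^{h_0}E\,\mathsf T_{|S_N|}(v^h)$. Discard the terms with $|S_N|>D$. As $N\le4DK_1/m$, the error is at most $2e^{-D^2/(2N)}\le\eta$. The degree is at most $(D+1)h\le m$. By the Chebyshev recurrence, the absolute values of the coefficients of $\mathsf T_k$ sum to at most $3^k$. \qed

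\pf{Theorem \ref{th:extra}}
We have $3^D/\eta\le\eps^{-CK/L}$, where $C$ depends only on $c_0$. So, once $c_0$ is fixed and $C_1$ is large, \eqref{eq:cond} implies $K_1\ge m>D$ and $\eta m\ge1$, and hence $j\le2\eta m$. Define
$$
V(s)=E_T\,\frac1m\sum_{i\in I_s}\big(1-Q(N_s(Z_i)\setminus T)\big)^{K_1}.
$$

{\em Step 1: $\widehat V$ is close to $V$.} Condition on the $Z_i$ and the $Y'_l$. By Lemma \ref{lem:poly}, the conditional mean of $\widehat V(s)$ is within $\eta$ of $V(s)$. Suppose that a template $y$ lies in $N_s(Z_i)$ for exactly $xm$ indices $i\in I_s$. It affects only those indices, and only when $y\notin T$, which has probability $(1-x)^j$. Since $x(1-x)^j\le1/(ej)$, replacing one $Y''_l$ changes $\widehat V(s)$ by at most $3^D/j$. By \eqref{eq:max},
\begin{equation}\label{eq:s1}
E\max_s|\widehat V(s)-V(s)|\le\eta+3^D\eta^{-1}\sqrt{d/m}.
\end{equation}

{\em Step 2: $V$ is large at the oracle score $s^*$.} Let $U_i=Q(N_{s^*}(Z_i))$. Then
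$$
V(s^*)\ge\frac1m\sum_{i\le m}(1-U_i)^{K_1}-\frac1m\sum_{i\notin I_{s^*}}(1-U_i)^{K_1}.
$$
The first average has mean $A(s^*)$ and variance at most $1/m$. Also $\Pr(i\notin I_{s^*}\mid Z_i)\le2^{-\Lambda}(1+U_i)^m\le\eta e^{mU_i}$, while $(1-U_i)^{K_1}\le e^{-mU_i}$. Therefore
\begin{equation}\label{eq:s2}
E\big(A(s^*)-V(s^*)\big)_+\le m^{-1/2}+\eta .
\end{equation}

{\em Step 3: $V$ is attained after the veto.} We use a sample compression argument (Littlestone and Warmuth, 1986). For $H\subset\{1,\ldots,m\}$ with $|H|\le j$, let $T_{s,H}=\bigcup_{i\in H}N_s(Z_i)$ and $f_{s,H}(z)=(1-Q(N_s(z)\setminus T_{s,H}))^{K_1}$. Let $Q'$ be the empirical law of the $Y'_l$, and put
$$
\Xi=\max_{s,H}\Big\{\Big|\frac1m\sum_{i\notin H}\Big(f_{s,H}(Z_i)-\int f_{s,H}\,dP\Big)\Big|+\big|Q(T_{s,H})-Q'(T_{s,H})\big|\Big\}.
$$
There are at most $e^d(em/j)^j$ pairs $(s,H)$. Applying the exponential moment bound to each pair, conditionally on $(Z_i)_{i\in H}$, gives $E\,\Xi\le C\sqrt{d/m+\eta\ln(e/\eta)}$. Every possible veto set equals $T_{s,H}$ for some $H\subset I_s$, and then $Q'(T_{s,H})\le j\Lambda/m$. By \eqref{eq:vetoacc}, for all $s$,
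\begin{equation}\label{eq:s3}
E_TA(s^T)\ge V(s)-j(\Lambda+1)/m-\Xi .
\end{equation}

Since $\widehat V(\hat s)\ge\widehat V(s^*)$, inequalities \eqref{eq:s1}--\eqref{eq:s3} yield
$$
E\big(A(s^*)-E_TA(\hat s^{\,T})\big)_+\le C\sqrt{\eta\ln(e/\eta)}+C\,3^D\eta^{-1}\sqrt{d/m},
$$
with $C$ independent of $c_0$. The first term is at most $\eps/2$ if $c_0$ is small. By \eqref{eq:cond}, so is the second if $C_1$ is large. \qed

\pf{Theorem \ref{th:lower}}
Both parts use one construction. Let $r=\lfloor d\rfloor$, $\omega\in\{\pm1\}^r$ and $0<\delta\le1/2$. A class is a tuple $(c,g,\xi,\xi',U,U')$. The {\em cell} $c$ takes finitely many values, with probabilities $q_c$, and each cell has a sign $\tau_c\in\{-1,0,1\}$. The {\em group} $g$ lies in $\{1,\ldots,r\}$. Given $(c,g)$, the variables $\xi,\xi'$ are uniform signs with $E\xi\xi'=\delta\omega_g\tau_c$. The {\em tags} $U,U'$ are uniform on $(0,1)$ and independent of each other and of everything else. The observations $X$ and $Y$ are drawn independently and uniformly from the two points
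$$
(1,c,g,\xi,U)\qquad\mbox{and}\qquad(2,c,\xi',U').
$$
We call the first coordinate the {\em kind} of a point.

For $\sigma\in\{\pm1\}^r$ define a score as follows. Put $s_\sigma(x,x)=3$. If $x$ and $y$ have the same cell and different kinds, let $s_\sigma(x,y)$ be $\sigma_g\xi\xi'$ plus the tag of $y$, where $g,\xi,\xi'$ are read from $x$ and $y$. In all other cases put $s_\sigma(x,y)=-3$. Let $\cS=\{s_\sigma\}$.

Take any score $s$. On the event $X\ne Y$, call a competitor a {\em rival} if it has the same cell and kind as $Y$. Each competitor is a rival with probability $q_c/2$. The law of a rival does not depend on $\delta$, $\omega$ or the $\tau_c$. Let $v=v(X,Y)$ be the probability that a rival scores at least $s(X,Y)$. Let $E_0$ denote expectation over $(X,Y)$, given $X\ne Y$, when $\delta=0$. Ignoring the competitors that are not rivals can only increase the accuracy, so
$$
A(s)\le\frac12+\frac12E_0\big[(1+\delta\omega_g\tau_c\xi\xi')(1-vq_c/2)^{K_1}\big],
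$$
with equality for $s\in\cS$. Under $E_0$, given $X$, the template $Y$ has the law of a rival. Hence, given $c$, the variable $v$ is stochastically at least as large as a uniform variable on $(0,1)$. For $s_\omega$ it is exactly uniform, and $v<1/2$ if and only if $\omega_g\xi\xi'=1$. Integrating over $v$ we obtain
\begin{equation}\label{eq:low}
A(s_\omega)-A(s)\ge\frac\delta K\sum_c\tau_c\,\psi(q_c)-\frac\delta2E_0\big[\omega_g\tau_c\,\xi\xi'(1-vq_c/2)^{K_1}\big],
\end{equation}
where $\psi(q)=1-2(1-q/4)_+^K+(1-q/2)_+^K$. From now on $\omega$ is uniform, and the procedure is given the full tuples of the training classes.

\medskip
{\em Part (a).} Take $K$ cells with $q_c=1/K$ and $\tau_c=1$, and let $g$ be uniform and independent of $c$. Then
$$
\psi(1/K)=K(K-1)\int_0^{1/(4K)}\!\!\int_0^{1/(4K)}(1-x-y)^{K-2}\,dx\,dy\ge\frac1{64}.
$$
The expectation $E_0$ in \eqref{eq:low} has the form $r^{-1}\sum_g\omega_ge_g$, where $|e_g|\le1$ and $e_g$ depends only on the score. Changing one $\omega_g$ gives a Kullback--Leibler divergence of at most $3\delta^2L/r$. For $\delta=\min(1,\sqrt{r/L})/100$, Pinsker's inequality and \eqref{eq:tv} give $|E\omega_ge_g|\le1/64$. The average regret is therefore at least $\delta/128$.

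\medskip
{\em Part (b).} Put $t=K/(2L)$, $\beta=\frac18\ln(1/\eps)\ge1$ and $\delta=\sqrt\eps$. The assumptions give
\begin{equation}\label{eq:par}
t\ge32,\qquad K\ge L\ge d/\eps,\qquad (K/d)\,e^{-\beta t/2}\le\eps .
\end{equation}
We choose the probabilities and signs of the cells at random, so that their correlation affects the accuracy on $K$ classes but is almost invisible in $L$ classes.

{\em Step 1: a prior for one cell.} For ${\rm Re}\,w>0$ let $\Phi(w)=w^6(1+w)^{-8}e^{-\beta/w}$. For $0\le i\le3$, the derivative $\Phi^{(i)}$ is a linear combination of terms $\beta^kw^l(1+w)^{-l'}e^{-\beta/w}$ with $k\le3$ and $0\le l\le l'-2$. Thus
\begin{equation}\label{eq:Phi}
|\Phi^{(i)}(w)|\le C\beta^3\,|1+w|^{-2}\,e^{-\beta\,{\rm Re}(1/w)} .
\end{equation}
By the Paley--Wiener theorem, a function that is analytic in the right half-plane and has uniformly bounded $L_2$ norms on vertical lines is the Laplace transform of a function in $L_2(0,\infty)$, whose norm obeys the same bound. Hence $\Phi(w)=\int_0^\infty e^{-wa}f(a)\,da$ for a real $f$ with $\|a^if\|_2\le C\beta^3$, $0\le i\le3$. By the Cauchy--Schwarz inequality, $\int(1+a)^2|f|\le\Gamma:=C_0\beta^3$. Also $\int f=\Phi(0+)=0$.

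Let $a$ have density $|f|/\Gamma$ on $(0,\infty)$, with $\tau={\rm sign}f(a)$, and put the remaining mass at $(a,\tau)=(0,0)$. Then
$$
Ea\le1/4,\qquad Ea^2\le1,\qquad E\tau=0,\qquad E\,\tau e^{-wa}=\Phi(w)/\Gamma .
$$
We have $|(1-x/K)_+^K-e^{-x}|\le1/K$ for $x\ge0$, and $\Phi(1/2)-2\Phi(1/4)\ge5\cdot10^{-4}e^{-2\beta}$. Therefore
\begin{equation}\label{eq:signal}
E\,\tau\psi(a/K)\ge c_2\,e^{-3\beta}-3/K=c_2\,\eps^{3/8}-3/K .
\end{equation}
Next let $\gamma_k=E[\tau e^{-a/t}(a/t)^k/k!]$. The generating function of these numbers is $h(z)=\Phi((1-z)/t)/\Gamma$. For $|z|<1$ we have ${\rm Re}\,(1-z)^{-1}\ge1/2$, so \eqref{eq:Phi} bounds $|h|$ and $|h'|$ by $Ce^{-\beta t/2}$. By the Cauchy--Schwarz inequality and Parseval's identity,
\begin{equation}\label{eq:hidden}
\sum_{k\ge0}|\gamma_k|\le|h(0)|+2\sup_{|z|<1}|h'(z)|\le Ce^{-\beta t/2}.
\end{equation}

{\em Step 2: the random model.} Take $M=r\lfloor K/r\rfloor\in[K/2,K]$ cells and divide them equally among the $r$ groups, so that now $g=g(c)$. Let $(a_c,\tau_c)$, $1\le c\le M$, be independent copies of $(a,\tau)$, independent of $\omega$. Add a cell $0$ with $a_0=K-M\,Ea$, $\tau_0=0$ and $g(0)=1$. Put
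$$
\tilde q_c=a_c/K,\qquad \zeta=\sum_{c\ge0}\tilde q_c,\qquad q_c=\tilde q_c/\zeta .
$$
Then $E\zeta=1$, ${\rm Var}\,\zeta\le1/K$ and $\sum_c|q_c-\tilde q_c|=|\zeta-1|$.

For a given score, let $\chi_c(q)=q\,E_0[\xi\xi'(1-vq/2)_+^{K_1}\mid c]$ for $q\ge0$. This function depends only on the score. It is $1$-Lipschitz, since $|(1-x)^{K_1}-K_1x(1-x)^{K_1-1}|\le1$ on $[0,1]$. The stochastic bound on $v$ gives $|\chi_c(q)|\le\min(q,2/K)$. The function $2\psi/K$ is $1$-Lipschitz as well. So \eqref{eq:low} implies
\begin{equation}\label{eq:low2}
A(s_\omega)-A(s)\ge\frac\delta K\sum_{c=1}^M\tau_c\psi(\tilde q_c)-\frac\delta2\sum_{c=1}^M\omega_{g(c)}\tau_c\,\chi_c(\tilde q_c)-\delta|\zeta-1| .
\end{equation}

{\em Step 3: the data say little about $\omega$.} Draw a Poisson number of training classes with mean $2L\zeta$, and run the procedure on the first $L$ of them. If there are fewer, output a fixed score. The number of classes has mean $2L$ and variance at most $4L$, so the latter case has probability at most $4/L\le4\eps$. The cells now receive independent Poisson numbers of classes, with means $a_c/t$. Given $\omega$, the data from different cells are independent.

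Consider the data from one cell in group $g$, with $(a_c,\tau_c)$ integrated out. Let $P_+$ and $P_-$ be the laws of a class in this cell when $\omega_g\tau_c=1$ and $\omega_g\tau_c=-1$. The laws of the data under $\omega_g=1$ and $\omega_g=-1$ differ by $\sum_k\gamma_k(P_+^{\otimes k}-P_-^{\otimes k})$. Their total variation distance is thus at most $\sum_k|\gamma_k|$. If instead $(a_c,\tau_c)$ is fixed, the distance is at most $2L\tilde q_c\delta$, because ${\rm TV}(P_+,P_-)=\delta$.

For each $c$, condition on $(a_c,\tau_c)$ and on all coordinates of $\omega$ other than $\omega_{g(c)}$, and apply \eqref{eq:tv}. Using \eqref{eq:par} and \eqref{eq:hidden}, we get
$$
\sum_{c=1}^M\big|E\,\omega_{g(c)}\tau_c\chi_c(\tilde q_c)\big|
\le\sum_{c=1}^ME\Big[\frac2K\cdot2L\tilde q_c\delta+\tilde q_c\,\frac Mr\sum_k|\gamma_k|\Big]\le\delta+C\eps .
$$
Together with \eqref{eq:signal}, \eqref{eq:low2} and $E|\zeta-1|\le\sqrt\eps$, this shows that the average regret is at least $c_2\eps^{7/8}/2-C\eps$. The original procedure therefore has regret at least $c_2\eps^{7/8}/2-(C+4)\eps$ for some $P$. This exceeds $2\eps$ if $\eps_0$ is small. \qed

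\pf{Theorem \ref{th:main}}
We may assume $\eps_0<\min(c_1,1/200)$. The claim about $L_0^*$ follows from Theorem \ref{th:select}. Put $L'=K\ln(1/\eps)/\ln(1/\eps+K/d)$. Theorem \ref{th:lower}(a) gives $L^*\ge c_1^2d/\eps^2$. If $L'/64\ge d/\eps^2$, then Theorem \ref{th:lower}(b) with $L=\lfloor L'/64\rfloor$ also gives $L^*\ge L'/64$. This proves the lower bound.

Now let $L\ge C(d/\eps^2+L')$ with $C$ large. If $K\le L/2$, apply Theorem \ref{th:veto}. Otherwise put $x=K/L>1/2$. Since $L\ge d$,
\begin{equation}\label{eq:log}
\ln(1/\eps+K/d)\le\ln(1/\eps)+x+\ln(L/d).
\end{equation}
The left side is at least $Cx\ln(1/\eps)$. Hence $\ln(L/d)\ge(C-4)\,x\ln(1/\eps)$, and Theorem \ref{th:extra} applies. \qed

\pf{Proposition \ref{prop:asymp}}
The claim about $\cR_0$ follows from Theorem \ref{th:select}, and sufficiency for $\cR$ from Theorems \ref{th:veto} and \ref{th:extra}. Suppose that $\cR\to0$. Then $d=o(L)$ by Theorem \ref{th:lower}(a). For every fixed small $\eps$, Theorem \ref{th:main} and \eqref{eq:log} give $(c_3\ln(1/\eps)-1)K/L\le\ln(1/\eps)+\ln(L/d)$ for large $L$. As $\eps$ is arbitrary, $K=o(L\ln(L/d))$. \qed

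\pf{Theorem \ref{th:vc}}
Draw a pool of $N=(L+K)^3$ independent classes from $P$. Sample the $L$ training classes and the $K$ new classes from the pool with replacement. A repetition has probability at most $1/(2L)$. So this change of sampling alters the probability of correct classification by at most $1/(2L)$, both for the procedure and for any fixed $s\in\cS$.

Given the pool, the classes are i.i.d.\ from its empirical law. The criteria, the vetoes and the accuracies depend on $s$ only through the $N^2$ comparisons $s(X_i,Y_k)\ge s(X_i,Y_i)$. The family thus reduces to at most $\Pi(N^2)\le e^d$ scores. Theorems \ref{th:veto} and \ref{th:extra} hold for any choice of the maximizer, so they apply conditionally on the pool. It remains to take expectations. \qed

\pf{Theorem \ref{th:nce}}
Let $u_0=e^{-2R}/(KL)$, $H=\int_{u_0}^\infty u^{-1}e^{-u}du$ and $H'=1+2R+3\ln L\ge H$. Let $U$ have density $e^{-u}/(Hu)$ on $[u_0,\infty)$. Since $\ln(1+x)=\int_0^\infty(1-e^{-ux})u^{-1}e^{-u}du$,
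\begin{equation}\label{eq:frullani}
0\le\ln(1+x)-H\,E(1-e^{-Ux})\le1/L\qquad\mbox{for }0\le x\le Ke^{2R}.
\end{equation}
Attach an independent copy of $U$ to each training pair, so that $z=(x,y,u)$, and put
$$
\kappa_s(z,y')=\exp\big\{-u\,e^{s(x,y')-s(x,y)}\big\}.
$$
Use $m$, $B$ and $j$ from Section \ref{subsec:veto} and the notation of the proof of Theorem \ref{th:veto}. Let $\hat s$ maximize $\widehat A$, and draw $b$ uniformly. Retain a new template $y$ with probability $w_b(y)$, computed from the list $W_j$ for $\hat s$. Otherwise give it the score $-R-\ln(KL)$.

If the true template is retained, the vetoed competitors add at most $1/L$ to the loss. If it is vetoed, the loss is at most $H'$. Applying \eqref{eq:frullani} to the retained competitors gives
$$
E\,\ell(\tilde s)\le H(1-Ea_{\hat s})+H'E\rho_{\hat s}+2/L .
$$
Again by \eqref{eq:frullani}, $H(1-E\widehat A(\hat s))\le H(1-E\widehat A(s))\le\ell(s)$ for every $s\in\cS$. By \eqref{eq:two}, the excess loss is at most $16H'\sqrt{d/m}+2/L$. \qed

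\end{document}
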